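\documentclass[letterpaper,12pt,oneside]{book}
\usepackage{fullpage,amsmath,amssymb,amsthm,mathrsfs}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\bi}{\mathbf i}
\newcommand{\bj}{\mathbf j}
\newcommand{\tG}{\widetilde G}
\newcommand{\tH}{\widetilde H}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\TT}{\mathbb T}
\newcommand{\step}[2]{\par\medskip\noindent\emph{Step #1.} #2\par\smallskip}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
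\newtheorem{example}[theorem]{Example}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\frontmatter

\begin{center}
{\LARGE The Symplectic Double and Its Moduli Space\\[4pt] in Codimension One}

\vspace{1cm}
\textbf{Abstract}
\end{center}

The symplectic double is a cluster variety defined by Fock and Goncharov. For a decorated surface $S$ and the group $G=PGL_m$, Allegretti proved that it is birational to a moduli space $\cD_{G,S}$ of local systems associated to the double of $S$. The goal of this paper is to determine how far this equivalence is from an isomorphism.

We prove, for every simple adjoint group $G$, that the two spaces are isomorphic outside closed subsets of codimension at least two, with exactly five exceptional pairs $(G,S)$. Apart from these pairs, the regular functions on the moduli space are precisely the universally Laurent polynomials of the symplectic double, and they form a finitely generated algebra. For each exceptional pair we exhibit a universally Laurent polynomial which is not regular on the moduli space. An example shows that the bound on the codimension is optimal.

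\tableofcontents
\mainmatter

\chapter{Introduction}

This paper compares two spaces attached to a group and a surface. One is glued from algebraic tori by cluster transformations, and the other parametrizes local systems. In this chapter we recall how they are related and state our results.

\section{Two models of the symplectic double}

To every seed, Fock and Goncharov \cite{dilog} associate a scheme $\cD$ called the \emph{symplectic double}. Its algebra $\cO(\cD)$ consists of the rational functions which are Laurent polynomials in every cluster coordinate system. They also define a moduli space $\cD_{G,S}$ for a semisimple group $G$ and a decorated surface $S$, and construct special coordinates on it \cite{double}. A point of $\cD_{G,S}$ consists of framed local systems on $S$ and on its mirror image $S^\circ$, together with gluing data along the boundary.

The first main theorem of Allegretti's thesis \cite{thesis} (see also \cite{Dmoduli}) says that for $G=PGL_m$ these coordinates give a birational equivalence
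\[
\cD_{G,S}\dashrightarrow\cD.
\]
This identifies the two function fields. It leaves open whether the two spaces have the same divisors or the same regular functions.

\section{Summary of main results}

We work over $\mathbb C$. Let $G$ be a simple adjoint group of any type, and let $S$ be a connected decorated surface. As in \cite{thesis}, the seed is defined using an ideal triangulation $T$ without self-folded triangles. Among triangulable surfaces, only the once-punctured monogon has no such triangulation. Let $\bi$ be the seed which Goncharov and Shen \cite{GS} attach to $G$ and $T$, let $\cD$ be its symplectic double, and let $\cD_\bi\subseteq\cD$ be the initial torus. For $G=PGL_m$ one can take $\bi$ to be the seed used in \cite{thesis}.

We regard $\cD_{G,S}$ as a stack. Following \cite{GS}, we require the flags at the two ends of a boundary segment to be transverse. No other genericity condition is imposed. Our first result holds without exceptions.

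\begin{theorem}\label{thm:birational}
The stack $\cD_{G,S}$ is reduced, irreducible, and a local complete intersection. The cluster coordinates identify a dense open substack of it with the whole torus $\cD_\bi$.
\end{theorem}

\begin{definition}
The pair $(G,S)$ is \emph{exceptional} in the following five cases.
\begin{enumerate}
\item $G=PGL_2$, and $S$ is a quadrilateral, a once-punctured digon, a thrice-punctured sphere, or a once-punctured torus.
\item $G=PGL_3$, and $S$ is a triangle.
\end{enumerate}
\end{definition}

The main result of the paper is the following.

\begin{theorem}\label{thm:main}
The following conditions are equivalent.
\begin{enumerate}
\item The map $\cD_{G,S}\dashrightarrow\cD$ restricts to an isomorphism between open subsets whose complements have codimension at least two.
\item This map identifies $\cO(\cD_{G,S})$ with the algebra $\cO(\cD)$ of universally Laurent polynomials.
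\item The pair $(G,S)$ is not exceptional.
\end{enumerate}
\end{theorem}

The number two cannot be increased: Example~\ref{ex:sharp} gives a non-exceptional pair for which the inverse map is undefined along a subvariety of codimension two. However, the affine closures of the two spaces are isomorphic by part 2. Our last result shows that this common affine closure is a normal variety birational to both.

\begin{theorem}\label{thm:finite}
If $(G,S)$ is not exceptional, then $\cO(\cD)$ is a finitely generated normal domain with fraction field $\mathbb C(\cD)$.
\end{theorem}

The closest earlier results concern the other two kinds of cluster varieties. Shen \cite{Shen} identified the regular functions on the moduli space of framed local systems with pinnings with a cluster Poisson algebra. Shen and Weng \cite{SW}, and Ishibashi, Oya, and Shen \cite{IOS}, proved analogous results for upper cluster algebras. We use their theorem for triangles and quadrilaterals. We also borrow from \cite{Shen} the strategy of letting one edge of $T$ degenerate at a time, which adapts an argument of \cite{BFZ}. For surfaces without punctures, Section~12.1 of \cite{GS} relates a cluster symplectic double to framed $G$-local systems on the doubled surface.

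Theorem~\ref{thm:main} does not follow formally from these results, as its exceptions indicate. A point of $\cD_{G,S}$ determines two framed local systems, and we must place them in a \emph{common} cluster chart. The two local systems have the same boundary invariants, so we need to control every fiber of the map given by these invariants. We prove that this map is flat by counting points over finite fields. This use of the Frobenius formula follows Liebeck and Shalev \cite{LS2}, and similar counts with boundary data appear in \cite{HMW}. The proof of finite generation adapts an argument of Ginzburg and Riche \cite{GR} for the cotangent bundle of the basic affine space.

\section{Organization}

In Chapter~\ref{ch:cluster}, we show that one torus and its neighbors cover any symplectic double up to codimension two. In Chapter~\ref{ch:moduli}, we define the moduli space and embed these tori in it. Chapter~\ref{ch:dimension} contains the dimension estimates and the proof of Theorem~\ref{thm:birational}. We prove Theorem~\ref{thm:main} in Chapter~\ref{ch:comparison} and Theorem~\ref{thm:finite} in Chapter~\ref{ch:functions}.

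\chapter{The cluster symplectic double}\label{ch:cluster}

The results of this chapter apply to arbitrary skew-symmetrizable seeds. After fixing notation, we reduce the study of divisors on $\cD$ to finitely many charts.

\section{Basic definitions}

A \emph{seed} $\bi=(I,J,\varepsilon)$ consists of finite sets $J\subseteq I$ and an integer matrix $\varepsilon_{ji}$ ($j\in J$, $i\in I$) whose $J\times J$ part is skew-symmetrizable. It determines a torus $\cX_\bi$ with coordinates $X_j$ and a torus $\cD_\bi$ with coordinates $B_j,X_j$, where $j\in J$. Put
\[
\widehat X_j=X_j\prod_{i\in J}B_i^{\varepsilon_{ji}}.
\]
For $k\in J$, write $\bi_k$ for the seed obtained by mutation in the direction $k$. We also put $\bi_0=\bi$ and $J_0=J\sqcup\{0\}$. With $[a]_+=\max(a,0)$, the coordinates of $\bi_k$ are
\begin{equation}\label{eq:mutation}
\begin{aligned}
X_k'&=X_k^{-1}, & X_j'&=X_jX_k^{[\varepsilon_{jk}]_+}(1+X_k)^{-\varepsilon_{jk}},\\
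B_k'&=\frac{1+\widehat X_k}{(1+X_k)B_k}\prod_{i\in J}B_i^{[-\varepsilon_{ki}]_+},\qquad & B_j'&=B_j\qquad(j\neq k).
\end{aligned}
\end{equation}

\begin{definition}
The \emph{symplectic double} $\cD$ is obtained by gluing the tori $\cD_\bj$, for all seeds $\bj$ mutation equivalent to $\bi$, along the largest open subsets on which the cluster transformations are isomorphisms (see \cite{GHK}, Proposition~2.4). An index $k\in J$ is \emph{isolated} if $\varepsilon_{kj}=0$ for all $j\in J$.
\end{definition}

By \cite{dilog}, Section~2, the two maps $s,t:\cD_\bi\to\cX_\bi$ given by $s(B,X)=X$ and $t(B,X)=\widehat X$ commute with mutations, and mutations preserve a symplectic form on the tori $\cD_\bj$. A cluster transformation is therefore \'etale wherever it is regular. Being birational, it is an open immersion there.

The \emph{upper cluster algebra} $\mathscr U$ of $\bi$ is the intersection, over all seeds in the mutation class, of the Laurent polynomial rings in the cluster variables $A_i$ ($i\in I$). We write the exchange relation as
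\begin{equation}\label{eq:exchange}
A_kA_k'=(1+X_k)\prod_{i\in I}A_i^{[-\varepsilon_{ki}]_+},\qquad X_k=\prod_{i\in I}A_i^{\varepsilon_{ki}}.
\end{equation}
By the Laurent phenomenon, each of these Laurent rings is the localization of $\mathscr U$ at the variables of a cluster.

\section{Neighboring charts}

\begin{lemma}\label{lem:neighbors}
Suppose $\varepsilon$ has rank $|J|$. Let $\mathfrak p$ be a prime ideal of $\mathscr U$ such that $\mathscr U_{\mathfrak p}$ is a discrete valuation ring. Then, for some $k\in J_0$, no cluster variable of $\bi_k$ lies in $\mathfrak p$.
\end{lemma}

\begin{proof}
Let $L_k$ be the Laurent ring of $\bi_k$. The rank assumption gives $\mathscr U=\bigcap_{k\in J_0}L_k$ by \cite{BFZ}, Corollary~1.7 and Proposition~1.8. Localization commutes with finite intersections, so $\mathscr U_{\mathfrak p}=\bigcap_k(L_k)_{\mathfrak p}$. No ring lies strictly between a discrete valuation ring and its fraction field. Hence $L_k\subseteq\mathscr U_{\mathfrak p}$ for some $k$, and the cluster variables of $\bi_k$ are units in $\mathscr U_{\mathfrak p}$.
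\end{proof}

\begin{proposition}\label{prop:clustercover}
For any seed $\bi$, the complement of $\cD^\flat=\bigcup_{k\in J_0}\cD_{\bi_k}$ in $\cD$ has codimension at least two. In particular, $\cO(\cD)=\cO(\cD^\flat)$.
\end{proposition}

\begin{proof}
Fix a seed $\bj$ in the mutation class, and write $B,X$ for its coordinates. Let $\Phi_k$ be the product of the $F$-polynomials of the cluster variables of $\bi_k$ with respect to $\bj$. Formulas \eqref{eq:mutation} are the mutation rules for cluster variables $B$ with coefficients $X$ in the semifield of subtraction-free rational functions. By the separation formulas (\cite{FZIV}, Proposition~3.13 and Corollary~6.3), the coordinates of $\cD_{\bi_k}$ are Laurent monomials in $B$, $X$, and these $F$-polynomials evaluated at $X$ and $\widehat X$. Thus
\[
\{\Phi_k(X)\Phi_k(\widehat X)\neq0\}\subseteq\cD_\bj\cap\cD_{\bi_k}.
\]

We claim that no irreducible Laurent polynomial $f$ divides all of the $\Phi_k$. Let $\mathscr U$ be the upper cluster algebra with principal coefficients at $\bj$, which has full rank. In the notation of \cite{FZIV}, its Laurent ring at $\bj$ is $L=\mathbb C[x^{\pm1},\widehat y^{\pm1}]$, and each mutable cluster variable has the form $x^{\mathbf g}F(\widehat y)$. The claim follows by applying Lemma~\ref{lem:neighbors} to $\mathfrak p=f(\widehat y)L\cap\mathscr U$.

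Now let $D\subseteq\cD_\bj$ be a prime divisor which misses $\cD_\bi$. Then $\Phi_0(X)\Phi_0(\widehat X)$ vanishes on $D$. Since $(B,X)$ and $(B,\widehat X)$ are both coordinate systems, $D$ is given by $f(X)=0$ or by $f(\widehat X)=0$ for an irreducible $f$. In either case it contains the locus $\{B=1,\ f(X)=0\}$, on which $\widehat X=X$. Choose $k$ with $f\nmid\Phi_k$. Then $D$ meets $\cD_{\bi_k}$.
\end{proof}

\chapter{Moduli spaces and their cluster charts}\label{ch:moduli}

Here we give a description of $\cD_{G,S}$ which is local on the surface. It allows us to build cluster charts by gluing polygons.

\section{Preliminaries}

Let $\tG$ be the simply connected cover of $G$, with center $Z$, maximal torus $\tH$, Borel subgroup $\tH U$, and Weyl group $W$. Put $H=\tH/Z$, $r=\dim H$, and $N=\dim U$. Let $\mathsf h$ be the Coxeter number, and let $\overline w_0$ be the standard lift of the longest element $w_0\in W$.

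The variety $\cA=\tG/U$ of decorated flags is a right $\tH$-torsor over the flag variety $\cB$. Two flags are \emph{transverse} if they lie in the open orbit in $\cB^2$. For transverse decorated flags $a_i=g_iU$, define $h(a_1,a_2)\in\tH$ by
\[
g_1^{-1}g_2\in U\overline w_0\,h(a_1,a_2)\,U.
\]
Then $h(a_1h_1,a_2h_2)=w_0(h_1)^{-1}h(a_1,a_2)h_2$. The transverse pairs of decorated flags form an affine variety isomorphic to $\tG\times\tH$, and the transverse pairs of flags form the affine variety $G/H$.

The surface $S$ is compact and oriented, of genus $g$, with $M$ marked points on its boundary. The $n$ boundary circles without marked points are called \emph{punctures}. The group $\Pi=\pi_1(S)$ is free of rank $1-\chi(S)$, and the number of triangles in $T$ is
\[
F=M-2\chi(S).
\]
Let $\mathcal F_\infty$ be the set of vertices of the lift of $T$ to the universal cover.

\section{The moduli spaces}

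Consider the group and the homogeneous space
\[
\mathbf G=(\tG\times\tG)/Z,\qquad\mathbf A=(\cA\times\cA)/\tH,
\]
where both quotients are diagonal. We say that two points $[a_1,a_1^\circ]$ and $[a_2,a_2^\circ]$ of $\mathbf A$ are \emph{matched} if the pairs $(a_1,a_2)$ and $(a_1^\circ,a_2^\circ)$ are transverse and $h(a_1,a_2)=h(a_1^\circ,a_2^\circ)$.

\begin{definition}\mbox{}
\begin{enumerate}
\item The stack $\cX_{G,S}$ parametrizes, modulo $G$, a homomorphism $\Pi\to G$ and an equivariant map $\mathcal F_\infty\to\cB$ whose values at the ends of each boundary segment are transverse.
\item The stack $\cD_{G,S}$ parametrizes, modulo $\mathbf G$, a homomorphism $\Pi\to\mathbf G$ and an equivariant map $\mathcal F_\infty\to\mathbf A$ whose values at the ends of each boundary segment are matched.
\end{enumerate}
The two projections $(\mathbf G,\mathbf A)\to(G,\cB)$ define maps $s,t:\cD_{G,S}\to\cX_{G,S}$.
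\end{definition}

This is a reformulation of the definition by tuples $(\mathcal L,\mathcal L^\circ,\beta,\beta^\circ,\alpha)$ in \cite{double,thesis}. Indeed, two twisted $\tG$-local systems $\mathcal L,\mathcal L^\circ$ have the same central monodromy around a fiber of the punctured tangent bundle, so together they define a $\mathbf G$-local system on $S$. Since $\Pi$ is free, every $\mathbf G$-local system arises in this way, uniquely up to the diagonal action of $\Hom(\Pi,Z)$. A point of $\mathbf A$ is a pair of flags $\beta,\beta^\circ$ with an $\tH$-equivariant isomorphism $\alpha$ between the fibers of $\cA$ over them. Matching is the condition $A_i=A_i^\circ$ on frozen coordinates. The automorphisms given by the diagonal copy of $Z$, which every tuple possesses, have been divided out.

We will need an explicit presentation. Choose standard generators of $\Pi$, subject to
\[
\prod_{i=1}^g[\xi_i,\eta_i]\prod_j\gamma_j=1,
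\]
with one $\gamma_j$ for each boundary circle. Let $R$ be the scheme parametrizing the following data.
\begin{enumerate}
\item A homomorphism $\rho:\Pi\to\tG$.
\item For each puncture $j$, a decorated flag $a_j$ whose underlying flag is fixed by $\rho(\gamma_j)$. We define $\mu_j\in\tH$ by $\rho(\gamma_j)a_j=a_j\mu_j$.
\item For each circle $j$ with $M_j>0$ marked points, decorated flags $a_{j,1},\dots,a_{j,M_j}$ such that $a_{j,i}$ is transverse to $a_{j,i+1}$, where $a_{j,M_j+1}=\rho(\gamma_j)a_{j,1}$. We put $\mu_{j,i}=h(a_{j,i},a_{j,i+1})$.
\end{enumerate}
These invariants define a map and a fiber product
\[
\mu:R\to\TT=\tH^{n+M},\qquad Y=R\times_\TT R.
\]
The group $\Gamma=\Hom(\Pi,Z)\times\tH^{n+M}$ acts on $R$ by twisting $\rho$ and rescaling the decorated flags. Choosing lifts of the data in the definition, we obtain
\begin{equation}\label{eq:presentation}
\cX_{G,S}=\big[R\big/\big((\tG\times\Gamma)/Z\big)\big],\qquad
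\cD_{G,S}=\big[Y\big/\big((\tG\times\tG\times\Gamma)/Z\big)\big].
\end{equation}
Here $\Gamma$ acts diagonally on $Y$, and $Z$ is embedded so as to act trivially.

The map $\mu$ is equivariant for an action of $\Gamma$ on $\TT$ by translations. Let $\cC$ be the quotient torus, and let $\nu:\cX_{G,S}\to\cC$ be the induced map. Then $\nu s=\nu t$. Conversely, two complex points $x,x'$ with $\nu(x)=\nu(x')$ have lifts to a single fiber of $\mu$, so they are the images under $s$ and $t$ of a point of $\cD_{G,S}$.

\section{Cluster charts}

Let $P$ be a polygon with $v$ vertices. We allow $v=2$, in which case $P$ is an edge. Let $\cA_P$ be the quotient by $\tG$ of the variety of $v$-tuples of decorated flags which are transverse along the sides of $P$. Putting one side in standard position shows that $\cA_P$ is a smooth irreducible affine variety. It carries an action of $K_P=\tH^v/Z$. The corresponding stacks of configurations in $\cB$ and in $\mathbf A$ are
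\[
[\cA_P/K_P]\qquad\text{and}\qquad[(\cA_P\times\cA_P)/K_P].
\]
In the second stack the sides are not required to be matched.

Choose a vertex and a reduced word for $w_0$ in each triangle of $T$. The resulting seed $\bi=(I,J,\varepsilon)$ has $r$ indices on each edge and $N-r$ inside each triangle. The frozen indices are those on boundary segments. A triangle of $T$, or a quadrilateral formed by two adjacent triangles, has its own seed $(I_P,J_P,\varepsilon^P)$ and a natural map $I_P\to I$. As there are no self-folded triangles, an element of $J_P$ is the only element of its fiber under this map. We use the following known facts.

\begin{theorem}[\cite{GS} for parts 2 and 3; \cite{SW,IOS} for part 1]\label{thm:input}
Let $P$ be such a triangle or quadrilateral.
\begin{enumerate}
\item The ring $\cO(\cA_P)$ is the upper cluster algebra of $(I_P,J_P,\varepsilon^P)$.
\item Each initial cluster variable $A_i$ is an eigenfunction of $K_P$. Up to sign, it is a function, independent of $P$, of the decorated flags at the vertices of the edge or triangle carrying $i$. On an edge these functions are, up to sign, the $r$ fundamental weights of $h(a_1,a_2)$.
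\item For $j\in J_P$, the function $X_j=\prod_{i\in I_P}A_i^{\varepsilon^P_{ji}}$ depends only on the underlying flags. The entry $\varepsilon_{ji}$ is the sum of the $\varepsilon^P_{ji'}$ over all $i'\in I_P$ mapping to $i$. The functions $X_j$ ($j\in J$) are birational coordinates on the open substack $\cX^T\subseteq\cX_{G,S}$ where the flags are transverse along all edges of $T$.
\end{enumerate}
\end{theorem}

For $PGL_m$, parts 2 and 3 go back to \cite{IHES}. Part 3, applied to $S=P$, shows that $\varepsilon^P$ has full rank. Note also that the flags on a diagonal are transverse exactly when its $r$ cluster variables are nonzero. The coordinates of \cite{double,thesis} on $\cD_{G,S}$ are the functions $s^*X_j$ and the ratios $B_j=A_j^\circ/A_j$, where $A_j^\circ$ is evaluated on the second copy of $\cA_P$. Signs cancel in these ratios, and part 3 gives $t^*X_j=\widehat X_j$.

Fix $k\in J_0$. Cut $S$ along every internal edge of $T$ which does not carry $k$. The pieces are triangles and at most one quadrilateral. For each piece $P$, let $\cT_P\subseteq\cA_P$ be the initial cluster torus if $k\notin J_P$, and the cluster torus obtained by mutation at $k$ if $k\in J_P$. By \eqref{eq:exchange}, the mutated variable is again an eigenfunction of $K_P$. Thus $K_P$ acts on $\cT_P$ by translations.

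\begin{definition}
Let $\cU_k\subseteq\cX_{G,S}$ be the open substack of points whose restriction to each piece $P$ lies in $[\cT_P/K_P]$. Let $\cV_k=s^{-1}(\cU_k)\cap t^{-1}(\cU_k)$.
\end{definition}

\begin{proposition}\label{prop:charts}\mbox{}
\begin{enumerate}
\item For $k\in J_0$, the coordinates of $\bi_k$ give isomorphisms $\cU_k\cong\cX_{\bi_k}$ and $\cV_k\cong\cD_{\bi_k}$.
\item For $k\in J$, the intersection $\cU_0\cap\cU_k$ is given in either chart by $X_k\neq-1$. For $j\neq k$, we have $\cU_j\cap\cU_k\subseteq\cU_0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part 2 follows from \eqref{eq:exchange}: on $\cU_k$ all $A_i$ with $i\neq k$ are nonzero, and $\cU_0$ is the locus where all $A_i$ are nonzero. For part 1, we use that a local system with sections at the vertices amounts to such data on each piece, together with isomorphisms along the cuts.

\step{1}{The chart $\cU_k$.}
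A general triple of flags has trivial stabilizer in $G$. Hence the translation action of $K_P$ on $\cT_P$ is free, and $\cT_P/K_P$ is a torus. The isomorphisms between two transverse pairs of flags form an $H$-torsor. Therefore $\cU_k$ is a torsor over $\prod_P\cT_P/K_P$ under a power of $H$. A torus has trivial Picard group, so this torsor is trivial and $\cU_k$ is isomorphic to a torus.

We check that the $X$-coordinates of $\bi_k$ are units on $\cU_k$. This is clear for $k=0$. For $k\in J$, choose decorations of the flags locally on $\cU_k$. A variable $A_{i'}$ lying over an index $i\neq k$ is then a unit. In particular, $X_k$ is a unit. By \eqref{eq:exchange}, a variable lying over $k$ is a unit times $1+X_k$. Theorem~\ref{thm:input} now shows that $X_j(1+X_k)^{-\varepsilon_{jk}}$ is a unit, and hence so is $X_j'$.

Units on a torus are scalar multiples of characters. Thus $\cU_k\to\cX_{\bi_k}$ is a translate of a homomorphism of tori. It is birational, so it is an isomorphism.

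\step{2}{The chart $\cV_k$.}
Dividing the coordinates of the second factor by those of the first gives
\[
[(\cT_P\times\cT_P)/K_P]\cong[\cT_P/K_P]\times\Gm^{I_P}.
\]
For an edge $e$ there is the same decomposition with $\cA_e\cong\Gm^r$ in place of $\cT_P$, and these decompositions commute with restriction to sides. When we glue the pieces, the first factors assemble to $\cU_k$, and the ratios on the two sides of each cut are equated. Matching sets the ratios on boundary segments equal to $1$. Hence $\cV_k\cong\cU_k\times\Gm^J$.

The coordinates on the second factor are the $B_j$ with $j\neq k$ and, if $k\neq0$, the ratio
\[
\frac{(A_k')^\circ}{A_k'}=\frac{1+\widehat X_k}{(1+X_k)B_k}\prod_{i\in I_P}B_i^{[-\varepsilon^P_{ki}]_+}.
\]
Here $P$ is the piece containing $k$, and $B_i=1$ on boundary segments of $S$. This ratio differs from $B_k'$ by a Laurent monomial in the $B_j$ with $j\neq k$. (The monomial may be nontrivial when two sides of $P$ are glued together.) So we may use $B_k'$ as a coordinate in its place.
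\end{proof}

\chapter{Dimension estimates}\label{ch:dimension}

We now study the part of the moduli space which lies outside the charts. We first bound the fibers of $\mu$, and then the loci where flags fail to be transverse.

\section{Flatness}

Put $d=(1-\chi(S))\dim G+MN$. We will use the following estimate.

\begin{theorem}[\cite{LS}, Theorem~1.1]\label{thm:zeta}
For a fixed real number $x>2/\mathsf h$, the sum of $(\dim\pi)^{-x}$ over the nontrivial irreducible complex representations $\pi$ of $\tG(\mathbb F_q)$ tends to zero as $q\to\infty$.
\end{theorem}

\begin{proposition}\label{prop:flat}
Every nonempty fiber of $\mu$ has pure dimension $d$, and it is irreducible if $F\mathsf h>4$. The scheme $R$ is an equidimensional local complete intersection, and $\mu$ is flat.
\end{proposition}

\begin{proof}
The scheme $R$ is locally defined by $nN$ equations in an open subset of $\tG^{1-\chi(S)}\times\cA^{n+M}$. Hence its components have dimension at least $d+\dim\TT$, and the components of the fibers have dimension at least $d$. If all fibers have dimension at most $d$, then $R$ is a local complete intersection of pure dimension $d+\dim\TT$. It is then Cohen--Macaulay, and $\mu$ is flat because $\TT$ is smooth.

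By spreading out and the Lang--Weil estimates \cite{LW}, this dimension bound follows if the fibers over $\mathbb F_q$ have $O(q^d)$ points, uniformly. Irreducibility follows if they have $(1+o(1))q^d$ points.

\step{1}{A formula for the number of points.}
Write $\mathsf G,\mathsf B,\mathsf U$ for the groups of $\mathbb F_q$-points of $\tG,\tH U,U$. Let $e=|\mathsf U|^{-1}\sum_{u\in\mathsf U}u\in\mathbb C[\mathsf G]$. Fix a value $\tau\in\TT(\mathbb F_q)$ of $\mu$. For each boundary circle $j$, let $f_j(c)$ be the number of choices of decorated flags on that circle with the prescribed invariants when $\rho(\gamma_j)=c$. We claim that
\[
\sum_{c\in\mathsf G}f_j(c)\,c=q^{NM_j}\sum_{x\in\mathsf G}xz_jx^{-1},
\]
where $M_j=0$ and $z_j=\mu_je$ for a puncture, and otherwise
\[
z_j=(e\overline w_0\mu_{j,1}e)\cdots(e\overline w_0\mu_{j,M_j}e).
\]
For a puncture with $a_j=x\mathsf U$, the condition is $c\in x\mu_j\mathsf Ux^{-1}$, which gives the claim. In the other case, write $a_{j,i}=x_i\mathsf U$. The choices for the next decorated flag are $x_iu\overline w_0\mu_{j,i}\mathsf U$, one for each $u\in\mathsf U$. The final condition is $c\in x_{M_j+1}\mathsf Ux_1^{-1}$, and the claim again follows.

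On an irreducible representation $\pi$, the element $\sum_xxz_jx^{-1}$ acts by the scalar $|\mathsf G|\tr\pi(z_j)/\dim\pi$. The element $\sum_{x,y}[x,y]$ acts by $(|\mathsf G|/\dim\pi)^2$. Taking the coefficient of the identity in the product of these central elements gives
\begin{equation}\label{eq:count}
|\mu^{-1}(\tau)(\mathbb F_q)|=|\mathsf G|^{1-\chi(S)}q^{MN}\sum_\pi(\dim\pi)^{\chi(S)}\prod_j\tr\pi(z_j).
\end{equation}
The factor in front of the sum is $(1+o(1))q^d$, and the trivial representation contributes $1$ to the sum.

\step{2}{Bounds for the traces.}
We may take $\pi$ to be unitary. If $\pi^{\mathsf U}\neq0$, then $\pi$ occurs in a representation induced from a character of $\mathsf B/\mathsf U$. Hence $\dim\pi^{\mathsf U}\leq|\mathsf U\backslash\mathsf G/\mathsf B|=|W|$.

Write $e=\sum_\theta e_\theta$, where $e_\theta\in\mathbb C[\mathsf B]$ is the idempotent of a character $\theta$ of $\mathsf B/\mathsf U$. The element $e\overline w_0e_\theta$ has $|\mathsf U||\mathsf B|$ nonzero coefficients, each of absolute value $(|\mathsf U||\mathsf B|)^{-1}$. The Plancherel formula therefore bounds its operator norm:
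\[
\dim\pi\cdot\|\pi(e\overline w_0e_\theta)\|^2\leq\frac{|\mathsf G|}{|\mathsf U||\mathsf B|}\leq|W|.
\]
The operator $\pi(e\overline w_0e)$ permutes the mutually orthogonal images of the $\pi(e_\theta)$, so its norm satisfies the same bound. Consequently
\[
|\tr\pi(z_j)|\leq|W|\,\big(|W|/\dim\pi\big)^{M_j/2}.
\]
The term of $\pi$ in \eqref{eq:count} is thus $O((\dim\pi)^{-F/2})$, with a constant depending only on $G$ and $S$. If $F\mathsf h>4$, Theorem~\ref{thm:zeta} shows that the sum is $1+o(1)$.

\step{3}{The remaining cases.}
Suppose $F\mathsf h\leq4$. If $F=2$, then $\tG=SL_2$. The group $SL_2(\mathbb F_q)$ has at most $q+4$ irreducible representations, and the nontrivial ones have dimension at least $(q-1)/2$. So the sum in \eqref{eq:count} is bounded.

If $F=1$, then $S$ is a triangle and $G$ has type $A_1$, $A_2$, $A_3$, or $B_2$. Here we argue directly. The variety $R$ is irreducible, and $\mu$ is dominant because the edge variables are algebraically independent. The kernel of $\Gamma=\tH^3\to\TT=\tH^3$ is isomorphic to $\tH^{w_0}$. Hence $\dim\cC=\dim\tH^{w_0}$, which is at most one in these four types. It follows that all nonempty fibers of $R\to\cC$ have dimension $\dim R-\dim\cC$. Each of them maps equivariantly onto a single $\Gamma$-orbit in $\TT$, so the nonempty fibers of $\mu$ have dimension $d$.
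\end{proof}

In particular, $Y$ is a local complete intersection and its two projections to $R$ are flat. By \eqref{eq:presentation}, both $\cX_{G,S}$ and $\cD_{G,S}$ are equidimensional local complete intersections, and $s$ and $t$ are flat.

\section{Relative positions of flags}

Stratify $\cX_{G,S}$ by the relative positions $w_e\in W$ of the flags along the edges $e$ of $T$. The open stratum $\cX^T$ is a torsor under a power of $H$ over a product of stacks $[\cA_P/K_P]$. Hence it is smooth and irreducible.

\begin{lemma}\label{lem:strata}
Every other stratum has codimension at least one. A stratum with two or more non-transverse edges has codimension at least two, unless $G=PGL_2$ and $S$ is a thrice-punctured sphere or a once-punctured torus.
\end{lemma}

\begin{proof}
Fix a nonempty stratum and put $c_e=N-\ell(w_e)$, so that $c_e=0$ on boundary segments. Pairs of flags in relative position $w_e$ form a single orbit, with stabilizers of dimension $r+c_e$. For a triangle $\Delta$, let $\kappa_\Delta$ be the codimension in $\cB^3$ of the locus with the prescribed relative positions. The stratum is obtained by choosing a configuration on each triangle and an isomorphism along each internal edge. Comparing its dimension with that of $\cX^T$, we find that its codimension is
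\[
\sum_\Delta\kappa_\Delta-\sum_ec_e=\sum_\Delta\delta_\Delta,\qquad
\delta_\Delta=\kappa_\Delta-\frac12\sum_{e\subset\Delta}c_e.
\]
Let $c_1\geq c_2\geq c_3$ be the numbers on the sides of $\Delta$. Prescribing only the first two relative positions defines an irreducible variety of codimension $c_1+c_2$ in $\cB^3$. Thus $\kappa_\Delta\geq c_1+c_2$ and
\[
\delta_\Delta\geq\frac{c_1+c_2-c_3}2\geq\frac{c_1}2.
\]
An internal edge belongs to two distinct triangles, so the first assertion follows.

Suppose a stratum with at least two non-transverse edges has codimension one. Then exactly two triangles have non-transverse sides, and $\delta_\Delta=1/2$ for both. Each contains all the non-transverse edges, so $c_2\geq1$. The inequalities force $c_1=c_2=c_3=1$ and $\kappa_\Delta=2$. The two triangles are therefore glued along all three sides, and $S$ is one of the surfaces in the statement.

It remains to identify $G$. Fix the first flag $b_1$ of a triangle. The other two flags range over Schubert cells whose closures are prime divisors $D_2,D_3\subseteq\cB$. Since $\kappa_\Delta=2$, a general pair $(b_2,b_3)\in D_2\times D_3$ has the prescribed relative position of length $N-1$. So for every $b_2\in D_2$, the divisor $D_3$ is contained in a Schubert divisor relative to $b_2$, and hence equals it. It follows that the stabilizer of $b_2$ lies in the stabilizer $Q$ of $D_3$, a proper parabolic subgroup. The Borel subgroups of $Q$ form a subvariety of codimension $\dim G/Q$ in $\cB$, and this subvariety contains $D_2$. Thus $G/Q\cong\mathbb P^1$ and $G=PGL_2$.
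\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:birational}]
By Lemma~\ref{lem:strata}, the stack $\cX_{G,S}$ is irreducible and $\cU_0$ is dense in it. Since $s$ and $t$ are flat, $\cV_0$ is dense in $\cD_{G,S}$. By Proposition~\ref{prop:charts}, we have $\cV_0\cong\cD_\bi$. Thus $\cD_{G,S}$ is irreducible and generically reduced. It is a local complete intersection, so it is reduced.
\end{proof}

\begin{proposition}\label{prop:Xcover}
If $(G,S)$ is not exceptional, then every prime divisor of $\cX_{G,S}$ meets $\cU_k$ for some $k\in J_0$.
\end{proposition}

\begin{proof}
Let $E$ be a prime divisor which misses $\cU_0$. By Lemma~\ref{lem:strata}, at most one edge is non-transverse at a general point of $E$. Cut $S$ along all the other internal edges. The locus where the flags are transverse along these cuts is smooth over $\prod_P[\cA_P/K_P]$.

For some piece $P$, the divisor $E$ maps outside the initial torus. By smoothness, $E$ dominates the product of a prime divisor in $[\cA_P/K_P]$ with all the remaining factors. By Theorem~\ref{thm:input} and Lemma~\ref{lem:neighbors}, this prime divisor meets the torus obtained by mutation at some $k\in J_P$. If there is a non-transverse edge, then $P$ is the quadrilateral, and $k$ lies on its diagonal because a variable on the diagonal vanishes along $E$. So our pieces are those used to define $\cU_k$, and $E$ meets $\cU_k$.
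\end{proof}

\chapter{Comparison of the two spaces}\label{ch:comparison}

In this chapter we prove Theorem~\ref{thm:main}. We begin with the exceptional pairs, four of which are explained by isolated indices.

\section{The exceptional pairs}

\begin{proposition}\label{prop:isolated}
The seed $\bi$ has an isolated index if and only if $(G,S)$ is exceptional and $S$ is not a once-punctured torus. If $k$ is isolated, then $B_k$ lies in $\cO(\cD)$ but not in $\cO(\cD_{G,S})$.
\end{proposition}

\begin{proof}
Suppose $k$ is isolated. It remains isolated under mutation, and \eqref{eq:mutation} only replaces $B_k$ by $B_k^{\pm1}$. Hence $B_k\in\cO(\cD)$.

The mutation $\cX_\bi\dashrightarrow\cX_{\bi_k}$ is an isomorphism of tori in this case. Choose $x\in\cU_0$ with $X_k(x)=-1$, and let $x'\in\cU_k$ be the point corresponding to it under this isomorphism. By Proposition~\ref{prop:charts}, we have $x'\notin\cU_0$. The two restrictions of $\nu$ agree on a dense subset and $\cC$ is separated, so $\nu(x)=\nu(x')$. There is therefore a point $y\in\cD_{G,S}$ with $s(y)=x'$ and $t(y)=x$. At $y$ we have $A_k=0$ and $A_k^\circ\neq0$, so $B_k$ is not regular there.

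Next consider a fiber of $\mu$ containing lifts of $x$ and $x'$. Any point of $\cU_0$ with a lift to this fiber is joined to $x$ by a point of $\cV_0$. Since $\widehat X_k=X_k$, it has $X_k=-1$. Thus the preimages of $\cU_0$ and $\cU_k$ in the fiber are disjoint nonempty open sets, and the fiber is reducible. Proposition~\ref{prop:flat} gives $F\mathsf h\leq4$.

It remains to inspect these cases. For $G=PGL_2$ and $F=2$, there are five surfaces. The $J\times J$ part of $\varepsilon$ vanishes for the quadrilateral, the once-punctured digon, and the thrice-punctured sphere. All of its off-diagonal entries are $\pm2$ for the once-punctured torus and for the annulus with one marked point on each circle.

For a triangle, the mutable part of the seed is that of the double Bruhat cell $G^{e,w_0}$ (\cite{Shen}, Section~3.2). It is empty in type $A_1$ and has a single index in type $A_2$. In types $A_3$ and $B_2$ it has cluster type $A_3$ and $B_2$, respectively (\cite{BFZ}, Section~2), so no index is isolated.
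\end{proof}

The fifth exception has a different source. The once-punctured torus is also exceptional in the comparison of bracelets and theta functions by Mandel and Qin \cite{MQ}.

\begin{proposition}\label{prop:torus}
If $G=PGL_2$ and $S$ is a once-punctured torus, then $\cO(\cD)\not\subseteq\cO(\cD_{G,S})$.
\end{proposition}

\begin{proof}
Cut $S$ along the edges $1$ and $2$ of $T$, and lift the resulting square to the universal cover. We can name its side pairings $\xi,\eta$ so that $\gamma=\xi\eta\xi^{-1}\eta^{-1}$ fixes a vertex $v$, while the edges $1$ and $2$ join $v$ to $\xi^{-1}v$ and $\eta^{-1}v$. The function
\[
\phi=\tr\rho(\xi^2)-\tr\rho(\gamma)
\]
does not depend on the lift of $\rho$ to $SL_2$, so it is regular on $\cX_{G,S}$.

We claim that $\phi$ vanishes on $\cU_1\setminus\cU_0=\{X_1'=-1\}$. There the line $L$ at $v$ is fixed by $\rho(\xi)$ as well as $\rho(\gamma)$. Hence $\rho(\eta)^{-1}L$ is also fixed by $\rho(\xi)$. These two lines are distinct because $A_2\neq0$. If $\rho(\xi)$ acts on them by $z$ and $z^{-1}$, then $\rho(\gamma)$ acts on $L$ by $z^2$. This proves the claim.

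Put $f=B_1\cdot s^*\phi$. This function is regular on $\cV_0$, $\cV_2$, and $\cV_3$, where $B_1$ is a coordinate. It is regular on $\cV_1$ by the claim, since $(1+X_1')B_1$ is regular there. So $f\in\cO(\cD)$ by Proposition~\ref{prop:clustercover}.

Now take the point of $Y$ at which $\rho=\rho^\circ$ is diagonal with $\tr\rho(\xi^2)\neq2$, and the decorated flags at $v$ are the vectors $a=(1,0)$ and $a^\circ=(1,1)$. At this point $A_1=\pm\det(a,\rho(\xi)^{-1}a)$ vanishes, whereas $A_1^\circ$ and $\phi$ do not. Since $fA_1=A_1^\circ\, s^*\phi$, the function $f$ is not regular there.
\end{proof}

\section{The general case}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Both spaces are Cohen--Macaulay, so regular functions extend across closed subsets of codimension at least two. Thus 1 implies 2. Propositions~\ref{prop:isolated} and~\ref{prop:torus} show that 2 implies 3. Assume now that $(G,S)$ is not exceptional, so that no index is isolated. We prove condition 1 in two steps.

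\step{1}{Every prime divisor $D\subseteq\cD_{G,S}$ meets some $\cV_k$.}
Let $E$ and $E'$ be the closures of $s(D)$ and $t(D)$. They have codimension at most one because $s$ and $t$ are flat. By Proposition~\ref{prop:Xcover}, each meets one of the charts $\cU_k$. If one of them is all of $\cX_{G,S}$, then its generic point lies in every chart, and we are done. So assume that both are divisors.

The preimages of $E$ and $E'$ in $R$ meet a general fiber of $\mu$ in dimension at most $d-1$. Hence the preimage of $D$ in $Y$ meets a general fiber of $Y\to\TT$ in codimension at least two. Being a divisor, it cannot dominate $\TT$. It is $\Gamma$-invariant, so $D$ does not dominate $\cC$. Since $\nu s=\nu t$, neither $E$ nor $E'$ dominates $\cC$.

Suppose $E$ misses $\cU_0$. By Proposition~\ref{prop:charts}, there is a $k\in J$ with $E\cap\cU_k=\{X_k'=-1\}$. As $\nu$ is dominant, this divisor is an irreducible component of the proper closed subset
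\[
\cU_k\cap\nu^{-1}\big(\overline{\nu(E)}\big)\subset\cU_k.
\]
The identity $\nu s=\nu t$ on $\cV_k\cong\cD_{\bi_k}$ says that $\nu|_{\cU_k}$ is invariant under the action
\[
X_j'\longmapsto X_j'\prod_{i\in J}b_i^{\varepsilon_{ji}'},\qquad b\in\Gm^J.
\]
This group is connected, so it preserves the component $\{X_k'=-1\}$. Thus $\varepsilon_{ki}=-\varepsilon_{ki}'=0$ for all $i\in J$, a contradiction. We conclude that $E$ meets $\cU_0$. The same argument applies to $E'$, and so $D$ meets $\cV_0$.

\step{2}{The union of the $\cV_k$ is isomorphic to $\cD^\flat$.}
By Proposition~\ref{prop:charts}, it suffices to compare the overlaps of the charts. For $k\in J$, the intersection $\cV_0\cap\cV_k$ is given in either chart by $(1+X_k)(1+\widehat X_k)\neq0$. The two factors are coprime because $k$ is not isolated. By \eqref{eq:mutation}, this intersection is therefore exactly the locus in $\cD_{\bi_k}$ where $B_k$ is regular and invertible. So it equals $\cD_\bi\cap\cD_{\bi_k}$.

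For $j\neq k$, the function $B_k$ is a coordinate on $\cD_{\bi_j}$. Hence $\cD_{\bi_j}\cap\cD_{\bi_k}\subseteq\cD_\bi$. We also have $\cV_j\cap\cV_k\subseteq\cV_0$ by Proposition~\ref{prop:charts}. Thus all overlaps agree.

Condition 1 now follows from Step 1 and Proposition~\ref{prop:clustercover}.
\end{proof}

\section{Behavior in codimension two}

The following example shows that Theorem~\ref{thm:main} is optimal.

\begin{example}\label{ex:sharp}
Let $G=PGL_2$, and let $S$ be a once-punctured triangle. Let $T$ have the three radii as its internal edges, so that the quiver on $J$ is an oriented $3$-cycle. The function $X_1$ is a unit times $(A_2/A_3)^{\pm1}$. The variables $A_2$ and $A_3$ have no common zero, since the lines at the ends of a boundary segment are distinct. Hence $X_1$ defines a morphism $\cD_{G,S}\to\mathbb P^1$.

The same quiver, and so the same variety $\cD$, arises from a hexagon with diagonals $13$, $35$, $51$. In this model $X_1$ is the cross ratio attached to the diagonal $13$ of a configuration $z_1,\dots,z_6\in\mathbb P^1$. Let $\bj$ be the seed with diagonals $24$, $46$, $62$. After fixing $z_2,z_4,z_6$, the torus $\cX_\bj$ parametrizes the triples $(z_1,z_3,z_5)$ in which each point differs from its two neighbors. Near a general point of the curve $z_1=z_3=z_5$, the function $X_1$ is a unit times
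\[
\left(\frac{z_3-z_5}{z_1-z_5}\right)^{\pm1}.
\]
So $X_1:\cD\dashrightarrow\mathbb P^1$ is undefined along the preimage of this curve in $\cD_\bj$, which has codimension two. The map $\cD\dashrightarrow\cD_{G,S}$ must be undefined there as well.
\end{example}

\chapter{The algebra of regular functions}\label{ch:functions}

Throughout this chapter, the pair $(G,S)$ is not exceptional. Theorem~\ref{thm:main} and \eqref{eq:presentation} give
\[
\cO(\cD)=\cO(Y)^{\tG\times\tG\times\Gamma}.
\]
If $S$ has no punctures, then $Y$ is affine and $\Spec\cO(\cD)$ is its quotient in the sense of geometric invariant theory. In the presence of punctures $Y$ is only quasi-affine, and finite generation needs a further argument.

\section{Reflections at the punctures}

We use a multiplicative form of the Gelfand--Graev reflections studied in \cite{GR,GK}. Fix a puncture $j$ and a simple root $\alpha$. Let $\varphi_\alpha:SL_2\to\tG$ be the corresponding homomorphism, $x_\alpha$ the root subgroup, and $U^\alpha$ the unipotent radical of the corresponding minimal parabolic subgroup. At a point of $R$, write
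\[
a_j=xU,\qquad x^{-1}\rho(\gamma_j)x\in x_\alpha(y)\mu_jU^\alpha,\qquad\lambda=\alpha(\mu_j).
\]
Let $R_{j,\alpha}\subseteq R$ be the open subset where $(y,1-\lambda)\neq(0,0)$.

\begin{lemma}\label{lem:reflection}
The complement of $R_{j,\alpha}$ has codimension at least two in $R$. There is an automorphism $\sigma$ of $R_{j,\alpha}$ which changes only $a_j$, replaces $\mu_j$ by $s_\alpha(\mu_j)$, and intertwines rescaling of $a_j$ by $h\in\tH$ with rescaling by $s_\alpha(h)$.
\end{lemma}

\begin{proof}
If $M>0$, the loops around the punctures are part of a free basis of $\Pi$. Then $R$ is open in a product with a factor $\tG\times_U\tH U$ parametrizing $(\rho(\gamma_j),a_j)$, and the first assertion is clear.

If $M=0$, then $F\mathsf h>4$. The complement lies over the hypersurface $\alpha(\mu_j)=1$ in $\TT$, so it suffices to show that it has $o(q^d)$ points in each fiber. Their number is given by \eqref{eq:count} with $z_j$ replaced by $q^{-1}\mu_je_\alpha$, where $e_\alpha$ is the averaging idempotent of $U^\alpha(\mathbb F_q)$.

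We claim that $\pi(e_\alpha)$ has rank $O(q)$. If it is nonzero, then $\pi$ occurs in the parabolic induction of an irreducible representation $\pi'$ of the Levi subgroup. This subgroup has semisimple rank one, so $\dim\pi'=O(q)$. By the Mackey formula (\cite{DM}, Chapter~5), the image of $e_\alpha$ on the induced representation is a sum of at most $|W|$ representations of the Levi subgroup. Each is a twist of $\pi'$, or is induced from a representation of dimension at most two of a Borel subgroup of index $q+1$. This proves the claim. The new trace is therefore bounded, and the nontrivial representations still contribute $o(1)$ to the sum in \eqref{eq:count}. The trivial representation now contributes $q^{-1}$, which proves the first assertion.

Define $\sigma$ by replacing $a_j$ with $x\varphi_\alpha(v)U$, where $v\in SL_2$ has first column $(y,1-\lambda)$. Replacing $x$ by $xx_\alpha(z)$ changes $y$ to $y+(\lambda-1)z$ and leaves the result unchanged. So does multiplying $x$ on the right by an element of $U^\alpha$. Thus $\sigma$ is well defined. Replacing $x$ by $xh$ changes $y$ to $\alpha(h)^{-1}y$ and rescales the result by $\alpha^\vee(\alpha(h))^{-1}h=s_\alpha(h)$.

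The remaining properties can be checked on the open subset of the smooth irreducible variety $\tG\times_U\tH U$ where $(y,1-\lambda)\neq(0,0)$, from which $\sigma$ is obtained by base change. The monodromy acts on the projective line of flags in the direction $\alpha$ by the nonscalar matrix $\left(\begin{smallmatrix}\lambda&y\\0&1\end{smallmatrix}\right)$, which has eigenvector $(y,1-\lambda)$. So $\sigma$ preserves this open subset. For $\lambda\neq1$, it exchanges the two fixed flags on the line and replaces $\mu_j$ by $s_\alpha(\mu_j)$. By density, the latter holds everywhere, and $\sigma$ induces an involution on the underlying flags. An equivariant map of $\tH$-torsors covering an automorphism is an automorphism.
\end{proof}

\section{Finite generation}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
The ring $\cO(\cD)$ is normal because it is an intersection of Laurent polynomial rings.

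\step{1}{The algebra is finitely generated.}
Since $\tG\times\tG\times\Gamma$ is reductive, it suffices to show that $\cO(Y)$ is finitely generated. The group $W^n$ acts on the factors of $\TT$ corresponding to punctures. For $w\in W^n$, put
\[
Y_w=\{(x,x')\in R\times R:\mu(x)=w\mu(x')\}.
\]
Rescaling the $2n$ decorated flags at the punctures grades $\cO(Y_w)$ by the characters of $\tH^{2n}$.

The quotient $Y_w/\tH^{2n}$ is closed in the product of $\cB^{2n}$ with an affine variety, which parametrizes the two representations and the decorated flags at the marked points. The sum of the dominant weight spaces of $\cO(Y_w)$ is the multisection ring of the $2nr$ line bundles on this quotient given by fundamental weights. These line bundles are globally generated. By Zariski's lemma, the multisection ring of finitely many globally generated line bundles on a scheme projective over an affine variety is finitely generated (compare \cite{HK}, Lemma~2.8).

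By Proposition~\ref{prop:flat}, each $Y_w$ is Cohen--Macaulay and flat over both copies of $R$. So functions on the preimage of $R_{j,\alpha}$ under either projection extend uniquely to $Y_w$. Applying Lemma~\ref{lem:reflection} to either factor gives an isomorphism $\cO(Y_w)\cong\cO(Y_{w'})$, for a suitable $w'$, which acts on weights by the corresponding simple reflection of $W^{2n}$. Hence the part of $\cO(Y)$ with weights in any closed Weyl chamber is isomorphic to the dominant part of some $\cO(Y_w)$. These finitely many finitely generated subalgebras span $\cO(Y)$.

\step{2}{The fraction field is $\mathbb C(\cD)$.}
Write $\cX_{G,S}=[\widetilde\cM/G]$ as in its definition. Let $\cM$ be the variety obtained by forgetting the flags at the punctures. It is irreducible, and it is affine because $G/H$ is affine. The map $\widetilde\cM\to\cM$ is proper and surjective, and the two varieties have the same dimension.

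We claim that a very general $G$-orbit in $\cM$ is closed. Otherwise, by the Hilbert--Mumford criterion, a point of such an orbit has a limit in $\cM$ under a nontrivial one-parameter subgroup. The associated proper parabolic subgroup $Q$ contains the value at this point of every conjugation-equivariant morphism $\cM\to G$. In particular, it contains $\rho(\Pi)$, and the maximal torus fixing the two flags at the ends of any lifted boundary segment.

If $\Pi$ has rank at least two, then $\rho(\Pi)$ is Zariski dense, a contradiction. Otherwise $S$ is topologically a disk or an annulus and has marked points. Any three consecutive flags $b_1,b_2,b_3$ along its lifted boundary then form a general triple. The tori fixing $(b_1,b_2)$ and $(b_2,b_3)$ are conjugate by a regular unipotent element of the stabilizer of $b_2$, so they generate this Borel subgroup. Thus $Q$ contains the stabilizers of two transverse flags, which is again a contradiction. This proves the claim.

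The complement of $\cU_0$ has as its image a proper closed invariant subset of $\cM$. An invariant function separates this subset from a closed orbit outside it. We obtain a nonzero $\phi\in\cO(\cX_{G,S})$ which vanishes outside $\cU_0$. The function $f=s^*\phi\cdot t^*\phi$ is nonzero and vanishes outside $\cV_0$. Therefore
\[
\cO(\cD)[f^{-1}]=\cO(\cD_{G,S})[f^{-1}]=\cO(\cD_\bi)[f^{-1}],
\]
and the two sides have the same fraction field.
\end{proof}

\end{document}
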